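\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{oq}{Open Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\LOCAL}{\ensuremath{\mathsf{LOCAL}}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\game}{\mathcal{G}}

\title{Distributed Maximal Independent Set on Power Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A maximal independent set (MIS) of the $k$-th power $G^k$ of a graph $G$ is a maximal set of nodes whose pairwise distances in $G$ exceed $k$. For constant $k$, running a standard MIS algorithm on $G^k$ finds such a set in $O(\Delta^k+\log^* n)$ rounds of the \LOCAL{} model, where $G$ has $n$ nodes and maximum degree $\Delta$. This was known to be optimal for $k=1$.

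We prove that it is optimal for every constant $k$. Deterministic algorithms need $\Omega(\min\{\Delta^k,\log_\Delta n\})$ rounds, and randomized algorithms need $\Omega(\min\{\Delta^k,\log_\Delta\log n\})$ rounds. The same bounds hold on trees, with $\Delta^k/\log\Delta$ in place of $\Delta^k$. The proof uses finite two-player games to turn a $T$-round algorithm into a coloring with $O(T)$ colors that separates certain pairs of nodes at distance exactly $k$. We then construct graphs on which every such coloring needs many colors.
\end{abstract}

\section{Introduction and Related Work}

In the \LOCAL{} model, the nodes of a graph $G$ solve a problem on $G$ by exchanging messages of unbounded size with their neighbors in synchronous rounds. The number of rounds measures how far a node has to look before it can commit to its output.

One of the basic problems in this model is to find a \emph{maximal independent set} (MIS). On $n$-node graphs of maximum degree $\Delta$, an MIS can be computed in $O(\log n)$ rounds with randomization~\cite{ABI86,Lub86}, which is optimal up to a factor of $O(\log\log n)$~\cite{KS26}. It can also be computed deterministically in $O(\Delta+\log^* n)$ rounds~\cite{BEK14}. Neither term of the latter bound can be improved on its own. The term $\log^* n$ is needed already on cycles~\cite{Lin92,Nao91}, and the term $\Delta$ is needed unless the dependence on $n$ grows substantially~\cite{BBH19,BBKO22}.

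\paragraph{Generalization to Power Graphs.}
The power graph $G^k$ joins two nodes if their distance in $G$ is between $1$ and $k$. An MIS of $G^k$ is thus a set $M$ of nodes at pairwise distance more than $k$ such that every node is within distance $k$ of $M$. It is also called a $(k+1,k)$-ruling set. The communication network is still $G$.

This is the standard way to select well-separated local leaders. Ruling sets were introduced for computing network decompositions~\cite{AGLP89}. On grids, every locally checkable problem of complexity $O(\log^* n)$ can be solved by computing an MIS of a power graph and then running a constant-time algorithm~\cite{BHK17}. The problem is also the basic example of a task that a sequential greedy algorithm solves by looking $k$ hops around each node, in the sense of~\cite{GKM17}.

\paragraph{Distributed MIS in Power Graphs.}
Earlier work on this problem has mostly concerned algorithms with small messages~\cite{MPU23,BG23}. The closest lower bound is due to Balliu, Brandt, Kuhn, and Olivetti~\cite{BBKO23}. They show that maximal matching in hypergraphs of degree $\Delta$ and rank $r$ requires $\Omega(\min\{\Delta r,\log_{\Delta r}n\})$ deterministic rounds, and they describe their problem as a step towards MIS in $G^2$. A maximal hypergraph matching is an MIS in the square of a bipartite graph, under the restriction that only one side may be selected and only that side has to be dominated. We are not aware of a published lower bound that is superlinear in $\Delta$ for the unrestricted problem, for any $k$.

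\paragraph{The Trivial Algorithm.}
The graph $G^k$ has maximum degree at most $\Delta^k$, and one round on $G^k$ can be simulated by $k$ rounds on $G$. For constant $k$, the algorithm of~\cite{BEK14} therefore finds an MIS of $G^k$ in $O(\Delta^k+\log^* n)$ rounds.

\subsection{Our Contributions}

The trivial algorithm ignores the structure of $G^k$, although power graphs are very special. The $\Delta^k$ conflicts of a node reach it through only $\Delta$ edges, and nearby nodes share many of their conflicts. One might hope that the intermediate nodes can resolve these conflicts in bulk.

\begin{quote}
\textbf{Question 1.} Is there a constant $k\ge2$ for which an MIS of $G^k$ can be found in $o(\Delta^k)+O(\log^* n)$ rounds?
\end{quote}

We show that the answer is no. Throughout the paper, $k\ge1$ is a fixed integer, and all hidden constants may depend on $k$.

\paragraph{Lower Bound for General Graphs.}
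Our main result matches the trivial algorithm up to a constant factor.

\begin{theorem}\label{thm:general}
Computing an MIS of $G^k$ on connected $n$-node graphs $G$ of maximum degree at most $\Delta$ requires $\Omega(\min\{\Delta^k,\log_\Delta n\})$ rounds in the deterministic \LOCAL{} model, and $\Omega(\min\{\Delta^k,\log_\Delta\log n\})$ rounds in the randomized \LOCAL{} model.\footnote{Here and in Theorem~\ref{thm:trees}, a lower bound of $\Omega(X)$ means that there is a constant $c=c(k)>0$ such that, for all $\Delta\ge2$ and $n\ge2$, every correct algorithm takes at least $cX-1/c$ rounds.}
\end{theorem}

Taking $n=\Delta^{\Delta^k}$ in the deterministic bound and $\log n=\Delta^{\Delta^k}$ in the randomized bound gives the following.

\begin{corollary}
Suppose that an algorithm finds an MIS of $G^k$ in $f(\Delta)+g(n)$ rounds. If the algorithm is deterministic and $g(n)=o(\log n/\log\log n)$, or if it is randomized and $g(n)=o(\log\log n/\log\log\log n)$, then $f(\Delta)=\Omega(\Delta^k)$.
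\end{corollary}

In particular, the cost $\Delta^k$ of the usual coloring-based simulation of greedy algorithms that look $k$ hops far cannot be avoided in this regime.

\paragraph{Lower Bound for Trees.}
The $k$-th power of a tree can be colored with $O(\Delta^{\lfloor k/2\rfloor})$ colors, so trees might seem much easier. They are easier by at most a logarithmic factor.

\begin{theorem}\label{thm:trees}
Computing an MIS of $G^k$ on $n$-node trees $G$ of maximum degree at most $\Delta$ requires $\Omega(\min\{\Delta^k/\log\Delta,\log_\Delta n\})$ rounds in the deterministic \LOCAL{} model, and $\Omega(\min\{\Delta^k/\log\Delta,\log_\Delta\log n\})$ rounds in the randomized \LOCAL{} model.
\end{theorem}

We do not know whether the factor $\log\Delta$ can be removed.

\paragraph{Technical Remarks.}
The proof combines three known ideas. The first is that each step of round elimination~\cite{Bra19} on an MIS-type problem creates one new color. This underlies the lower bounds of~\cite{BBKO22} on trees and of~\cite{BBKO23} on hypertrees. The second is Marks's method of playing games on the branches of a tree and running winning strategies against each other~\cite{Mar16}, which was brought to the \LOCAL{} model in~\cite{BCG22}. The third is to take the inputs to be subgraphs of one fixed graph and to finish with a purely graph-theoretic impossibility, as in~\cite{BBBO24}.

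What is new is a family of games that lets every node act both as a candidate and as a relay, a process that extracts the colors from these games, and the graphs on which the resulting bound is tight. We never have to compute a round elimination sequence.

\subsection{Road Map}

Section~\ref{sec:overview} explains the proof informally. Section~\ref{sec:defs} fixes the notation and reduces both theorems to statements about a single finite graph. Section~\ref{sec:games} contains the games and the main lemma. Theorems~\ref{thm:general} and~\ref{thm:trees} are proved in Sections~\ref{sec:general} and~\ref{sec:trees}, and Section~\ref{sec:open} lists open questions.

\section{High-Level Overview of the Lower Bound}\label{sec:overview}

\paragraph{The Instances.}
We fix a graph $H$ made of \emph{blocks}, which are glued together at single nodes in a locally tree-like way. The algorithm may know $H$. Its input is an induced subgraph of $H$, so all it has to learn is which nodes are present.

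\paragraph{The Issue with Relays.}
A lower bound for MIS has to show that a node can be kept undominated for a long time. For $k=1$, it suffices to keep each neighbor out of the solution, and each neighbor has its own branch of the graph in which this can be arranged. For $k\ge2$, we have to keep a whole neighborhood out of the solution, and its nodes share their branches. Moreover, we cannot discard a node once it has been decided, because other conflicts pass through it.

\paragraph{The Games.}
We therefore treat a branch as a unit. For a node $x$ in a block $B$, two players choose the input layer by layer. \emph{Blocker} controls the part of $H$ that lies behind $x$ as seen from $B$, and \emph{Forcer} controls the rest. Blocker wins if the algorithm selects no node of her part within distance $k-1$ of $x$.

The radius $k-1$ serves two purposes. It is large enough that a node surrounded by blocked branches is not dominated by any other node. It is also small enough that two nodes $x,x'$ at distance exactly $k$ lie outside each other's radius. Suppose that Forcer wins at both $x$ and $x'$, and that all other branches around them are blocked. Then his only way to win is that $x$ and $x'$ themselves are selected, which violates independence.

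\paragraph{One Color per Round.}
We let the nodes exchange descriptions of their neighborhoods, one layer per step. A node forwards what it receives for as long as Blocker can still win all of its games. At the first step $t$ at which this fails, it takes color $t$. From then on it sends invented layers, chosen by Blocker's winning strategies. Its neighbors thus continue to see a branch that can be blocked, and the node remains available as a relay. For a $T$-round algorithm, every node has a color after $T+k$ steps.

\paragraph{Avoiding a Logarithmic Loss.}
It remains to find graphs that need many colors. Random blocks of high girth need $\Omega(\Delta^k/\log\Delta)$ colors, which gives the bound for trees. For the tight bound we use de Bruijn graphs, which have $\Theta(\Delta^k)$ nodes and in which almost all pairs are at distance exactly $k$. A single such block can still be colored cheaply, by giving nearby nodes the same color. We therefore put each node into a large constant number of blocks and arrange each block at random. No coloring can then keep its classes close together in all of these blocks at once.

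\section{Definitions and Notation}\label{sec:defs}

We write $\dist_H$ for distances in a graph $H$, $H[S]$ for the subgraph induced by $S$, and $[q]$ for $\{1,\dots,q\}$. Logarithms written as $\log$ are to base $2$.

\subsection{The \LOCAL{} Model}

Each node knows $n$ and $\Delta$ and has a unique identifier from $[n]$. A larger identifier space only makes the task harder. The output of a $T$-round algorithm at a node is determined by the identifiers, ports, and random tapes within distance $T$. A randomized algorithm always stops after $T$ rounds and is correct with probability at least $1-1/n$. In all our instances, the ports of a node are ordered by the identifiers of its neighbors.

\subsection{Local Rules}

\begin{definition}
A \emph{$T$-local rule} on a finite graph $H=(V,E)$ assigns to every set $S\subseteq V$ an MIS $M(S)$ of $(H[S])^k$, in such a way that whether $v\in M(S)$ depends only on $v$ and on $\{u\in S:\dist_H(u,v)\le T\}$.
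\end{definition}

We identify $S$ with the labeling of $V$ that is $1$ on $S$ and $0$ elsewhere. Algorithms yield local rules by standard arguments. The randomized case below is the derandomization of Chang, Kopelowitz, and Pettie~\cite{CKP19}.

\begin{lemma}\label{lem:lift}
Let $\Delta\ge2$, $r=T+k+1$, and $n_0=\Delta^{2r+1}$. Suppose that a $T$-round algorithm computes an MIS of $G^k$ on all connected $n$-node graphs $G$ of maximum degree at most $\Delta$. Suppose also that it is deterministic and $n\ge n_0$, or that it is randomized and $n>2^{n_0^2}$. Then every finite graph $H$ of maximum degree at most $\Delta$ has a $(2r+1)$-local rule. If $H$ has girth greater than $2r+1$, it suffices that the algorithm works on trees.
\end{lemma}

\begin{proof}
Color $H^{2r}$ greedily with colors from $[n_0]$, and use the colors as identifiers. Call a component of $H[S]$ \emph{small} if it has radius at most $r$. On a small component $C$, output the lexicographically first MIS of $C^k$. On every other component, run the algorithm. By looking to distance $2r+1$, a node can tell whether its component is small, and if so it sees the whole component. Hence the outputs are $(2r+1)$-local.

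Consider a node $v$ whose component is not small, and let $U$ be the subgraph of $H[S]$ induced by the ball of radius $r$ around $v$ in $H[S]$. Its identifiers are distinct. Some node at distance $r$ from $v$ has a neighbor outside $U$, so its degree in $U$ is less than $\Delta$. Attach a path with unused identifiers to this node, so as to obtain a legal $n$-node instance $U'$. If $H$ has girth greater than $2r+1$, then $U'$ is a tree. All nodes within distance $k$ of $v$ have the same $T$-round views in $U'$ as in $H[S]$. For a deterministic algorithm, the independence and domination conditions therefore hold at $v$.

For a randomized algorithm, draw an independent tape for each identifier in $[n_0]$. There are at most $2^{n_0^2}$ rooted graphs $(U,v)$ with distinct identifiers from $[n_0]$. For each one that occurs above, the conditions at $v$ fail with probability at most $1/n$. By a union bound, some choice of tapes works for all of them, and we fix this choice.
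\end{proof}

\subsection{Hosts}

A \emph{host} consists of a finite set $V$ of nodes, a family of subsets of $V$ that cover $V$, called \emph{blocks}, and a graph $H_B$ on each block $B$. We denote by $H$ both the host and the union of the graphs $H_B$.

An \emph{incidence} is a pair $(x,B)$ with $x\in B$. The incidences are the edges of the bipartite \emph{incidence graph} $I$. The \emph{block distance} of two nodes is half their distance in $I$. It is at most their distance in $H$. The host is \emph{$R$-acyclic} if $I$ has girth greater than $4R+10$. In that case all balls of radius $2R+4$ in $I$ are trees.

\paragraph{Near and Far Layers.}
Let $(x,B)$ be an incidence of an $R$-acyclic host, and let $0\le i\le R+1$. We split the nodes $u$ at block distance $i$ from $x$ into two sets. The \emph{near layer} $N_i(x,B)$ contains those for which the shortest path from $x$ to $u$ in $I$ passes through $B$. The \emph{far layer} $F_i(x,B)$ contains the others. Thus $F_0(x,B)=\{x\}$, and for $i\ge1$ we have the disjoint union
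\begin{equation}\label{eq:layers}
N_i(x,B)=\bigcup_{w\in B\setminus\{x\}}F_{i-1}(w,B).
\end{equation}
We write $F_{\le i}$ and $N_{\le i}$ for the unions of the layers up to $i$.

\begin{observation}\label{obs:cut}
The following holds in an $R$-acyclic host with $R\ge k$.
\begin{enumerate}
\item[(a)] If $1\le\dist_H(x,u)\le k$, then there are a block $C\ni x$ and a node $w\in C\setminus\{x\}$ such that $u\in F_{\le k-1}(w,C)$ and $\dist_H(x,u)=\dist_H(x,w)+\dist_H(w,u)$.
\item[(b)] Two nodes at distance $k$ in $H_B$ are at distance $k$ in $H$.
\end{enumerate}
\end{observation}

\begin{proof}
A path of length at most $k$ in $H$ gives a walk of length at most $2k$ in $I$, and this walk stays in a ball that is a tree. For (a), let $x,C,w$ be the first three vertices of the tree path from $x$ to $u$. Every walk from $x$ to $u$ in the tree visits $w$. For (b), a walk that leaves $B$ at a node $w$ can return to $B$ only through $w$. So a simple path of length at most $k$ between two nodes of $B$ lies in $H_B$.
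\end{proof}

\begin{definition}
Let $X\subseteq V$. Two nodes of a block $B$ are \emph{$X$-linked in $B$} if their distance in $H_B$ is exactly $k$ and some shortest path between them in $H_B$ has no inner node in $X$.
\end{definition}

\subsection{Two Tools}

\begin{theorem}[\cite{FLS95}]\label{thm:girth}
For all integers $m,s\ge2$ and $g$, there is a finite bipartite graph of girth greater than $g$ in which all vertices on one side have degree $m$ and all vertices on the other side have degree $s$.
\end{theorem}

\begin{theorem}[{Janson's inequality, \cite[Theorem 2.18]{JLR00}}]\label{thm:janson}
Let $\mathcal P$ be a family of subgraphs of the complete graph on $[\nu]$, each with at least one edge, and let $\mu$ be the expected number of them contained in the random graph $G(\nu,p)$. Let $\Lambda$ be the sum of $\Pr[P\cup P'\subseteq G(\nu,p)]$ over all ordered pairs $P,P'\in\mathcal P$ that share an edge, including those with $P=P'$. Then $G(\nu,p)$ contains no member of $\mathcal P$ with probability at most $\exp(-\mu^2/\Lambda)$.
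\end{theorem}

\section{From Local Rules to Colorings}\label{sec:games}

This section proves the lemma on which both lower bounds rest.

\begin{lemma}\label{lem:main}
Let $R=T+k$, and let $H$ be an $R$-acyclic host with a $T$-local rule. Then there are a partition of $V$ into possibly empty classes
\[
Z_0,\dots,Z_{k-1},\ D_1,\dots,D_R
\]
and a block $y(x)\ni x$ for each node $x$ with the following property. Write $Z_{<j}=Z_0\cup\dots\cup Z_{j-1}$ and $Z=Z_{<k}$. For every block $B$ and all $x,x'\in B$ with $y(x)\ne B$ and $y(x')\ne B$:
\begin{enumerate}
\item[(i)] if $x,x'\in Z_j$, then $x$ and $x'$ are not $Z_{<j}$-linked in $B$;
\item[(ii)] if $x,x'\in D_t$, then $x$ and $x'$ are not $Z$-linked in $B$.
\end{enumerate}
\end{lemma}

We say that $x$ \emph{excuses} the block $y(x)$.

\paragraph{Example: Maximal Matching.}
Let $k=1$, and let $H$ be the line graph of an $s$-regular graph of high girth. The blocks are cliques of size $s$, and each node lies in two of them. Some block is excused by at most half of its nodes, and its other nodes must lie in distinct classes. Hence $T+2\ge s/2$. This recovers the known linear lower bound for maximal matching~\cite{BBH19}.

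\medskip
For the rest of the section, fix $H$ as in Lemma~\ref{lem:main} and a $T$-local rule $M$ on it.

\subsection{The Games}

For an incidence $(x,B)$ and $-1\le j\le k-1$, the game $\game_j(x,B)$ is played as follows. Initially, $x$ has label $1$. In round $i=1,\dots,R$, Forcer first labels the nodes of $N_i(x,B)$ with zeros and ones, and Blocker then labels the nodes of $F_i(x,B)$. A \emph{position after round $t$} is thus a labeling of the nodes at block distance at most $t$ from $x$ in which $x$ has label $1$.

Let $S$ be any set that agrees with the position after round $R$. Blocker wins if
\[
M(S)\text{ contains no node }u\in F_{\le R}(x,B)\text{ with }\dist_H(x,u)\le j,
\]
and otherwise Forcer wins. The winner does not depend on the choice of $S$, because the rule is $T$-local and $j+T\le R$.

The game is finite and has perfect information, so every position is winning for exactly one player. Blocker always wins $\game_{-1}(x,B)$. A position that is winning for Blocker in $\game_j(x,B)$ is also winning for her in $\game_{j-1}(x,B)$.

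\subsection{Combining Strategies}

Let $x,x'$ be nodes of a block $B$ with $\dist_H(x,x')=k$, and let $Y\ni x$ and $Y'\ni x'$ be blocks different from $B$. A \emph{side incidence} is an incidence $(w,C)$ such that $w\notin\{x,x'\}$, $C\notin\{Y,Y'\}$, and $C$ contains $x$ or $x'$. We call such a node $w$ a \emph{side node}. In particular, all nodes of $B\setminus\{x,x'\}$ are side nodes.

\begin{lemma}\label{lem:combine}
Let $0\le j\le k-1$, $0\le t\le R$, and $t^-=\max\{t-1,0\}$. Let $\sigma$ be a labeling of the side nodes and of all nodes at block distance at most $t$ from $x$ or $x'$. Assume the following.
\begin{enumerate}
\item[(a)] In both $\game_j(x,Y)$ and $\game_j(x',Y')$, the labeling $\sigma$ gives a position after round $t$ that is winning for Forcer.
\item[(b)] For every side incidence $(w,C)$, either $\sigma$ is zero on $F_{\le t^-}(w,C)$, or $\sigma$ gives a position after round $t^-$ of $\game_{j-1}(w,C)$ that is winning for Blocker.
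\end{enumerate}
Then there is a set $S$ that agrees with $\sigma$ and satisfies $x,x'\in M(S)$.
\end{lemma}

\begin{proof}
The sets $N_{\le R}(x,Y)$ and $N_{\le R}(x',Y')$ and the sets $F_{\le R}(w,C)$ of the side incidences are pairwise disjoint. In the first two, $\sigma$ labels exactly the layers up to $t$. In each of the others, it labels exactly the layers up to $t^-$. We label the remaining layers as follows.
\begin{itemize}
\item In $N_{\le R}(x,Y)$ and $N_{\le R}(x',Y')$, we follow Forcer's winning strategies from (a).
\item In $F_{\le R}(w,C)$, we use zeros if $\sigma(w)=0$. Otherwise we follow Blocker's winning strategy from (b).
\end{itemize}
All other unlabeled nodes get label $0$. Each strategy reads its opponent's moves from the labeling under construction.

We check that this definition is not circular. Let the \emph{level} of a node be its least block distance to a node of $B$. In round $i$, Forcer labels nodes of level $i$, and he has seen only nodes of level less than $i$. Now consider a side incidence $(w,C)$, and let $\lambda\in\{0,1\}$ be the level of $w$. All nodes of $C$ have level at most $\lambda$. In round $i$, Blocker labels $F_i(w,C)$, whose nodes have level $\lambda+i$. By~\eqref{eq:layers}, she has seen only nodes within block distance $i-1$ of a node of $C$, and these have level less than $\lambda+i$. So the labeling is well defined by induction on the level. Let $S$ be the resulting set. Each of the strategies wins its game on $S$.

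Since Forcer wins $\game_j(x,Y)$, there is a node $u\in M(S)\cap F_{\le R}(x,Y)$ with $\dist_H(x,u)\le j$. Suppose that $u\ne x$, and take $(w,C)$ from Observation~\ref{obs:cut}(a). Then $C\ne Y$, because $u$ lies in a far layer of $(x,Y)$. Also $w\ne x'$, because $\dist_H(x,w)\le j<k$. Hence $(w,C)$ is a side incidence, and $u\in F_{\le R}(w,C)$ satisfies $\dist_H(w,u)\le j-1$. If $\sigma(w)=0$, then $u\notin S$, which is impossible. If $\sigma(w)=1$, then Blocker has lost $\game_{j-1}(w,C)$, which is impossible too. Therefore $u=x$, and so $x\in M(S)$. By symmetry, $x'\in M(S)$.
\end{proof}

\subsection{The Classes $Z_j$}

For $j=0,\dots,k-1$ in turn, let $Z_j$ consist of the nodes $x\notin Z_{<j}$ such that the initial position of $\game_j(x,Y)$ is winning for Forcer for some block $Y\ni x$. Let $y(x)$ be such a block. By construction, if $w\notin Z_{<j}$, then the initial position of $\game_{j-1}(w,C)$ is winning for Blocker for every $C\ni w$. This holds for all $0\le j\le k$.

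\begin{lemma}\label{lem:Z}
The classes $Z_j$ satisfy part (i) of Lemma~\ref{lem:main}.
\end{lemma}

\begin{proof}
Suppose that $x,x'\in Z_j$ are $Z_{<j}$-linked in a block $B$ that neither of them excuses. By Observation~\ref{obs:cut}(b), $\dist_H(x,x')=k$. Apply Lemma~\ref{lem:combine} with $t=0$, $Y=y(x)$, and $Y'=y(x')$, where $\sigma$ gives label $1$ to exactly those nodes of its domain that are outside $Z_{<j}$. Both assumptions hold by construction. We obtain a set $S$ with $S\cap B=B\setminus Z_{<j}$ and $x,x'\in M(S)$. But $H[S]$ contains a path of length $k$ from $x$ to $x'$, which contradicts the independence of $M(S)$.
\end{proof}

\subsection{The Classes $D_t$}

We run a process with steps $t=1,\dots,R$. After step $t$, each incidence $(x,B)$ carries a \emph{message} $m(x,B)$, which is a labeling of $F_{\le t}(x,B)$. Each step adds one layer to every message and leaves the earlier layers unchanged.

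The messages of nodes in $Z$ are always identically zero. For $x\notin Z$, each message $m(x,B)$ initially gives $x$ the label $1$, and $x$ is initially \emph{active}.

The \emph{view} of a node $x\notin Z$ at step $t$ is a labeling of the nodes within block distance $t$ of $x$. It gives $x$ the label $1$. For all $B\ni x$ and $w\in B\setminus\{x\}$, it labels $F_{\le t-1}(w,B)$ according to $m(w,B)$. By~\eqref{eq:layers} the view is well defined, and it depends only on layers sent before step $t$. The \emph{record} of $(x,B)$ after step $t$ is the position after round $t$ that consists of $m(x,B)$ on the far layers and of the view of $x$ on the near layers. We maintain two invariants after each step.
\begin{enumerate}
\item[(I1)] For all $x\notin Z$ and $B\ni x$, the record of $(x,B)$ is winning for Blocker in $\game_{k-1}(x,B)$.
\item[(I2)] The messages of an active node agree with its view.
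\end{enumerate}
Both hold initially. Step $t$ proceeds as follows.
\begin{enumerate}
\item Each active node $x$ regards its view at step $t$ as a position after round $t$ in each of the games $\game_{k-1}(x,B)$ with $B\ni x$. If the view is winning for Blocker in all of them, then $x$ extends its messages according to its view and stays active.
\item Otherwise $x$ joins $D_t$ and becomes inactive for good. We let $y(x)$ be a block $Y\ni x$ such that the view is winning for Forcer in $\game_{k-1}(x,Y)$.
\item Each inactive node $x\notin Z$, including those that have just become inactive, does the following for each $B\ni x$. It continues the game $\game_{k-1}(x,B)$ from the previous record, takes the labels of $N_t(x,B)$ in its view as Forcer's move, and extends $m(x,B)$ by a winning reply of Blocker. Such a reply exists by (I1).
\end{enumerate}
These rules preserve both invariants.

\begin{lemma}\label{lem:D}
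The classes $D_t$ satisfy part (ii) of Lemma~\ref{lem:main}.
\end{lemma}

\begin{proof}
Suppose that $x,x'\in D_t$ are $Z$-linked in a block $B$ that neither of them excuses. Then $\dist_H(x,x')=k$, and both nodes were active after step $t-1$. The domains of their views at step $t$ intersect in the union of the sets $F_{\le t-1}(z,B)$ over $z\in B$. On each of these sets, both views equal $m(z,B)$, where we use (I2) for $z\in\{x,x'\}$. So the two views combine into one labeling $\sigma$. Since $t\ge1$, its domain includes all side nodes.

We apply Lemma~\ref{lem:combine} with $j=k-1$, $Y=y(x)$, and $Y'=y(x')$. Assumption (a) holds by the choice of $y(x)$ and $y(x')$. For (b), consider a side incidence $(w,C)$, say with $x\in C$. If $w\in Z$, then $\sigma$ is zero on $F_{\le t-1}(w,C)$. Otherwise, the record of $(w,C)$ after step $t-1$ is made up of layers of index at most $t-1$ of the messages $m(z,C)$ with $z\in C$. These agree with the view of $x$, by definition for $z\ne x$ and by (I2) for $z=x$. So $\sigma$ gives exactly this record. By (I1), it is winning for Blocker in $\game_{k-1}(w,C)$, and hence in $\game_{k-2}(w,C)$.

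We obtain a set $S$ with $S\cap B=B\setminus Z$ and $x,x'\in M(S)$. Again $H[S]$ contains a path of length k between $x$ and $x'$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:cover}
No node is active after step $R$.
\end{lemma}

\begin{proof}
Suppose that $x$ is still active. Define $S$ by giving $x$ the label $1$, labeling $F_{\le R}(w,B)$ according to $m(w,B)$ for all $B\ni x$ and $w\in B\setminus\{x\}$, and using zeros elsewhere. This labeling extends the view of $x$. By (I2), it agrees with every message $m(z,B)$ with $x,z\in B$. Hence it agrees with the final record of every such incidence $(z,B)$ with $z\notin Z$.

By (I1) for an incidence $(x,B)$, we have $x\notin M(S)$. Since $x\in S$, maximality gives a node $u\in M(S)$ with $1\le\dist_H(x,u)\le k$. Take $(w,C)$ from Observation~\ref{obs:cut}(a), so that $u\in F_{\le R}(w,C)$ and $\dist_H(w,u)\le k-1$. If $w\in Z$, then $u\notin S$. If $w\notin Z$, then (I1) for $(w,C)$ gives $u\notin M(S)$. Both cases contradict $u\in M(S)$.
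\end{proof}

By Lemma~\ref{lem:cover}, the classes partition $V$. Together with Lemmas~\ref{lem:Z} and~\ref{lem:D}, this proves Lemma~\ref{lem:main}.

\section{Lower Bound for General Graphs}\label{sec:general}

\subsection{The Host}

Assume that $\Delta$ is sufficiently large in terms of $k$, and set
\[
m=2^{k+6}(k+2),\qquad d=\Big\lfloor\frac{\Delta}{2m}\Big\rfloor,\qquad s=d^k,\qquad q=\Big\lfloor\frac s8\Big\rfloor,\qquad \eta=d^{-1/2^{k+1}}.
\]
Let $\Gamma$ be the undirected de Bruijn graph on $[d]^k$. Two distinct words are adjacent if one arises from the other by deleting the first letter and appending a letter. This graph has $s$ vertices and maximum degree at most $2d$.

By Theorem~\ref{thm:girth}, we can fix an incidence graph of girth greater than $4q+10$ in which every node lies in $m$ blocks and every block has $s$ nodes. Let $N$ be the number of nodes, so that there are $mN/s$ blocks. A \emph{placement} chooses a bijection from each block $B$ to $[d]^k$, and thereby makes $H_B$ a copy of $\Gamma$. Every placement yields a $q$-acyclic host of maximum degree at most $2dm\le\Delta$.

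\begin{lemma}\label{lem:pairs}
For every placement, every block $B$, and every $X\subseteq V$, the number of pairs in $B\times B$ that are not $X$-linked in $B$ is at most
\[
s^2\Big(\frac{2^k}{d}+\frac{k\,|X\cap B|}{s}\Big).
\]
\end{lemma}

\begin{proof}
Each vertex of $\Gamma$ has at most $\sum_{i<k}(2d)^i\le 2^ks/d$ vertices at distance less than $k$, itself included. This accounts for the first term. For any other pair $(a,b)$, the words $(a_{i+1},\dots,a_k,b_1,\dots,b_i)$ for $i=0,\dots,k$ form a shortest path from $a$ to $b$. For fixed $i$, a given word occurs in position $i$ for at most $s$ pairs $(a,b)$. So at most $(k-1)s|X\cap B|$ of these paths have an inner node in $X$.
\end{proof}

The next lemma provides the placement. We prove it in Section~\ref{sec:placement}, after deriving the lower bound from it.

\begin{lemma}\label{lem:placement}
There is a placement with the following property. Take any set $Z\subseteq V$ with $|Z|\le\eta N$, any coloring of $V\setminus Z$ with $q$ colors, and any choice of one excused block for each node. Then there are two nodes of the same color that are $Z$-linked in a block that neither of them excuses.
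\end{lemma}

\subsection{Proving the Lower Bound}

\begin{lemma}\label{lem:norule}
The host given by Lemma~\ref{lem:placement} has no $(q-k)$-local rule.
\end{lemma}

\begin{proof}
Suppose that it has one, and apply Lemma~\ref{lem:main} with $R=q$. We first show that $Z$ is small. Let $\zeta_j=|Z_{<j}|/N$. Fix $j$, and let $a_B$ be the number of nodes of $Z_j\cap B$ that do not excuse $B$. No pair of these nodes is $Z_{<j}$-linked in $B$, so Lemma~\ref{lem:pairs} gives
\[
\frac{a_B}{s}\le\Big(\frac{2^k}{d}+\frac{k\,|Z_{<j}\cap B|}{s}\Big)^{1/2}.
\]
The average of $|Z_{<j}\cap B|/s$ over all blocks is $\zeta_j$. Each node excuses exactly one of its $m$ blocks, so the average of $a_B/s$ is $(1-1/m)|Z_j|/N$. By concavity of the square root,
\[
\zeta_{j+1}\le\zeta_j+2\Big(\frac{2^k}{d}+k\zeta_j\Big)^{1/2}.
\]
Starting from $\zeta_0=0$, induction gives $\zeta_j=O(d^{-1/2^j})$. Hence $\zeta_k\le\eta$ when $d$ is large.

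Now color $V\setminus Z$ by the classes $D_1,\dots,D_q$. The pair provided by Lemma~\ref{lem:placement} contradicts part (ii) of Lemma~\ref{lem:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
For bounded $\Delta$ the claim holds by choosing the constant small enough, so let $\Delta$ be large. Consider a $T$-round algorithm. We are done unless $T\le\frac12\log_\Delta n-k-2$ in the deterministic case, or $T\le\frac14\log_\Delta\log n-k-2$ in the randomized case. Under these conditions Lemma~\ref{lem:lift} applies, and the host has a $(2T+2k+3)$-local rule. Lemma~\ref{lem:norule} then gives $2T+2k+3>q-k$, and $q=\Omega(\Delta^k)$.
\end{proof}

\subsection{Choosing the Placement}\label{sec:placement}

\begin{proof}[Proof of Lemma~\ref{lem:placement}]
Choose the bijections independently and uniformly at random. Fix a set $Z$, a coloring, and the excused blocks. These objects refer only to the incidence graph, so they do not depend on the placement. There are at most $((q+1)m)^N\le d^{(k+1)N}$ ways to choose them.

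Call a block $B$ \emph{typical} if $|Z\cap B|\le4\eta s$ and at most $s/4$ nodes excuse $B$. On average, a block contains at most $\eta s$ nodes of $Z$ and is excused by $s/m\le s/16$ nodes. By Markov's inequality, at least half of the blocks are typical.

Let $B$ be typical. For large $d$ we have $4\eta\le1/8$, so at least $5s/8$ nodes of $B$ lie outside $Z$ and do not excuse $B$. Pairing up these nodes within their color classes leaves at most $q\le s/8$ of them unpaired. We can therefore fix $\lceil s/8\rceil$ disjoint monochromatic pairs among them.

Reveal the images of the nodes of $Z\cap B$ in $\Gamma$. This determines which pairs of vertices of $\Gamma$ correspond to $Z$-linked nodes. Then reveal the images of the fixed pairs, one pair at a time. Before each pair is revealed, at most $s/8+s/4$ vertices of $\Gamma$ are taken, so its image is uniform among at least $s^2/4$ ordered pairs. By Lemma~\ref{lem:pairs}, the conditional probability that the pair is not $Z$-linked is at most
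\[
4\Big(\frac{2^k}{d}+4k\eta\Big)\le\eta^{1/2},
\]
again for large $d$. So the probability that none of the fixed pairs in $B$ is $Z$-linked is at most $\eta^{s/16}$.

There are at least $mN/(2s)$ typical blocks, and they are placed independently. The probability that the required pair does not exist is thus at most
\[
\eta^{mN/32}=d^{-(k+2)N}.
\]
By a union bound, the random placement fails to have the stated property with probability at most $d^{-N}<1$.
\end{proof}

\section{Lower Bound for Trees}\label{sec:trees}

\subsection{The Blocks}

Lemma~\ref{lem:main} places no restriction on the size or diameter of the blocks, so we may use blocks of high girth. Alon and Mohar~\cite{AM02} showed that the $k$-th power of a high-girth graph of degree $d$ can need $\Omega(d^k/\log d)$ colors. We need a version of this fact for paths of length exactly $k$ whose inner vertices lie in a prescribed set. It is proved in Section~\ref{sec:blocks}.

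\begin{lemma}\label{lem:block}
There is a constant $c=c(k)>0$ such that the following holds for all sufficiently large $d$ and all $g$, with $q=\lfloor c\,d^k/\ln d\rfloor$. There is a graph $\Gamma$ with $s\ge10$ vertices, maximum degree at most $4d$, and girth greater than $g$ that has the following property. For all disjoint vertex sets $A,L$ of size at least $s/5$ and every coloring of $A$ with $q$ colors, $\Gamma$ contains a path of length $k$ whose ends are vertices of $A$ of the same color and whose inner vertices lie in $L$.
\end{lemma}

\subsection{Proving the Lower Bound}

\begin{lemma}\label{lem:noruletree}
Let $\Delta$ be sufficiently large, let $d=\lfloor\Delta/8\rfloor$, and let $q$ be as in Lemma~\ref{lem:block}. For every $g\ge2k$, there is a graph of maximum degree at most $\Delta$ and girth greater than $g$ that has no $(q-2k)$-local rule.
\end{lemma}

\begin{proof}
Take $\Gamma$ from Lemma~\ref{lem:block}. By Theorem~\ref{thm:girth}, there is an incidence graph of girth greater than $\max\{2g,4q+10\}$ in which every node lies in two blocks and every block has $s$ nodes. Put a copy of $\Gamma$ on each block in an arbitrary way. The resulting host $H$ has maximum degree at most $8d\le\Delta$. A cycle of $H$ either lies in one block or yields a cycle of at most twice its length in the incidence graph. So $H$ has girth greater than $g$.

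Suppose that $H$ has a $(q-2k)$-local rule. Lemma~\ref{lem:main} gives a partition into $q$ classes, which we order as $Z_0,\dots,Z_{k-1},D_1,\dots,D_{q-k}$. Each node excuses one of its two blocks, so some block $B$ has at least $s/2$ nodes that do not excuse it. Sort these nodes by class, and split them as evenly as possible into a first part $A$ and a second part $L$. Both parts have size at least $s/5$.

By Lemma~\ref{lem:block}, $H_B$ contains a path of length $k$ whose ends lie in $A$ and in the same class, and whose inner nodes lie in $L$. It is a shortest path, because $\Gamma$ has girth greater than $2k$. None of its inner nodes lies in an earlier class than its ends. So the ends are $Z_{<j}$-linked in $B$ if their class is $Z_j$, and they are $Z$-linked in $B$ if their class is some $D_t$. Either case contradicts Lemma~\ref{lem:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trees}]
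Consider a $T$-round algorithm for trees. As in the proof of Theorem~\ref{thm:general}, we may assume that $\Delta$ is large and that $T$ is small enough for Lemma~\ref{lem:lift} to apply. Take the graph of Lemma~\ref{lem:noruletree} with $g=2T+2k+3$. By the last sentence of Lemma~\ref{lem:lift}, it has a $(2T+2k+3)$-local rule. Hence $2T+2k+3>q-2k$, and $q=\Omega(\Delta^k/\log\Delta)$.
\end{proof}

\subsection{Constructing the Blocks}\label{sec:blocks}

\begin{proof}[Proof of Lemma~\ref{lem:block}]
Let $c_1=1/(80\cdot20^k)$ and $c=c_1/(6k)$. Fix a large $d$ and any $g$, and consider $G(\nu,p)$ with $p=d/\nu$ as $\nu\to\infty$. We first show that, with probability $1-o(1)$, the required path exists for all disjoint sets $A,L$ of size at least $\nu/10$ and all colorings of $A$.

Fix $A$, $L$, and a coloring. Cut each color class into groups of size $b=\lfloor\nu/(20q)\rfloor$, discarding fewer than $b$ vertices from each class. At least $\nu/20$ vertices remain. Let $\mathcal P$ be the family of paths of length $k$ in the complete graph whose ends lie in a common group and whose inner vertices lie in $L$. For large $\nu$,
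\[
\mu=|\mathcal P|\,p^k\ \ge\ \frac12\cdot\frac{\nu}{20}\cdot\frac{\nu}{40q}\cdot\Big(\frac{\nu}{20}\Big)^{k-1}p^k\ =\ \frac{c_1\nu d^k}{q}\ \ge\ 6k\nu\ln d.
\]

To apply Theorem~\ref{thm:janson}, fix $P\in\mathcal P$. We bound the sum of $p^{|E(P')\setminus E(P)|}$ over all $P'\in\mathcal P\setminus\{P\}$ that share an edge with $P$. Suppose that $P'$ has $j$ edges and $i$ vertices outside $P$. Then $1\le j\le k-1$. The $k-j$ shared edges span at least $k-j+1$ vertices, so $i\le j$.
\begin{itemize}
\item If $i<j$, there are $O(\nu^{j-1})$ such paths $P'$. They contribute $O(d^k/\nu)=o(1)$.
\item If $i=j$, the shared vertices form one proper subpath of $P'$, so some end of $P'$ lies outside $P$. Given the other end, there are at most $b$ choices for this end. There are thus $O(b\nu^{j-1})$ such paths. They contribute $O(d^{k-1}/q)=O((\ln d)/d)$.
\end{itemize}
For large $d$ and $\nu$ the sum is at most $1$, and therefore $\Lambda\le2\mu$. So the probability that no path of $\mathcal P$ appears is at most $e^{-\mu/2}\le d^{-3k\nu}$. There are at most $(q+2)^\nu\le d^{2k\nu}$ choices of $A$, $L$, and the coloring, and the claim follows from a union bound.

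Finally, delete all vertices that have degree greater than $4d$ or lie on a cycle of length at most $g$. The expected number of vertices of the first kind is at most $\nu/4$, and the expected number of the second kind is bounded independently of $\nu$. By Markov's inequality, at least $\nu/2$ vertices remain with probability at least $1/2-o(1)$. Take an outcome in which this happens and the claim above holds, and let $\Gamma$ be the subgraph induced by the $s\ge\nu/2$ remaining vertices. Sets of size at least $s/5$ have size at least $\nu/10$, and the path we found uses only vertices of $A\cup L$. So $\Gamma$ has the required property.
\end{proof}

\section{Open Questions}\label{sec:open}

For constant $k$, Theorem~\ref{thm:general} determines the dependence on $\Delta$ of algorithms that spend $O(\log^* n)$ rounds as a function of $n$. On trees, a factor of $\log\Delta$ remains. Powers of high-girth graphs can indeed be colored with $O(\Delta^k/\log\Delta)$ colors~\cite{AM02}, so this factor cannot be removed by applying Lemma~\ref{lem:main} to a better host of high girth.

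\begin{oq}
For $k\ge2$, can an MIS of the $k$-th power of a tree be found in $o(\Delta^k)+O(\log^* n)$ rounds?
\end{oq}

Our games use the fact that independence and domination refer to the same distance $k$. If nodes only need to be within distance $\beta>k$ of the solution, Blocker has to protect a radius of $\beta-1\ge k$, and the proof of Lemma~\ref{lem:combine} breaks down.

\begin{oq}
For constants $\beta>k\ge2$, what is the infimum of the exponents $\gamma$ such that a $(k+1,\beta)$-ruling set can be computed in $O(\Delta^\gamma+\log^* n)$ rounds?
\end{oq}

\end{document}
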